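\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[onehalfspacing]{setspace}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\bv}{\bar v}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{How Much of the Integrated Profit\\ Can a Managed Campaign Attain?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bergemann, Bonatti, and Wu show that when advertisers are identical and values are independent, the platform-optimal managed campaign matches consumers efficiently and attains the vertical integration profit. We solve the platform's problem for every distribution of values and every profile of off-platform demands. An optimal campaign combines best-value pricing with price floors and boosted steering: it pays weak firms, in traffic, to raise their off-platform prices. It always leaves every consumer weakly worse off than a data-augmented auction.

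The integrated profit is in general out of reach. For each number of firms $J$, we identify the exact worst-case share $\rho_J$ that the optimal campaign attains. It equals $3/4$ for two firms and satisfies $1/\rho_J=\ln J+O(1)$. If the platform can recommend prices confidentially, the guarantee becomes $1/e$ for any number of firms, and this constant is also sharp.
\end{abstract}

\newpage

\section{Introduction}

\subsection{Motivation}

A platform that runs its advertisers' campaigns decides which product each user sees and at what personalized price. It does not set the prices that the advertisers post in their own stores. Those prices matter to the platform, because a user can decline the sponsored offer and buy at any of them.

Bergemann, Bonatti, and Wu (2025a), henceforth BBW, show that the platform may nevertheless do as well as if it owned the advertisers. By their Theorem 3, the revenue-optimal campaign shows each user her favorite product, prices it to match her best alternative, and generates the profit of a vertically integrated monopolist. By their Theorem 4, this campaign raises posted prices above those under an auction. Both results assume that values are independent and identically distributed across firms and that all firms have the same loyal demand.

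Symmetry removes a basic difficulty. Consider a discount brand that is nobody's first choice. Under efficient matching it sells nothing on the platform, so the platform has no hold over its price. Yet this price limits what every other firm can charge. An integrated monopolist would simply raise it. A platform must persuade the discount brand to do so, and the only currency it has is traffic. We ask what the optimal campaign looks like once this difficulty is present, and how much of the integrated profit survives.

\subsection{Results}

We keep the game of BBW and drop all distributional assumptions other than boundedness. Values may be correlated and asymmetric, and each firm may have any loyal demand.

We first characterize the optimal campaign (Theorem \ref{thm:opt}). The best-value pricing policy of BBW remains optimal in every market, but their steering policy must change in two ways. A firm receives traffic only if it posts at least a \emph{floor} price, and firms compete for each user with their prices scaled by firm-specific \emph{boosts}. Boosted firms pay no fee. The comparison with auctions holds in full generality and consumer by consumer (Theorem \ref{thm:prices}). The integrated profit, in contrast, is attained only under a condition that we state in Proposition \ref{prop:when}. It holds in all symmetric markets, correlated or not, and fails already for two firms with independent uniform values.

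Our main result measures the shortfall exactly (Theorem \ref{thm:share}). Across all markets with $J$ firms, the worst-case ratio of the optimal campaign's gross profit to the integrated profit is
\[
\rho_J=\inf\Big\{\sum_{s=1}^J\theta_s\;:\;\theta\ge0,\ \ 0=y_0<\dots<y_J=1,\ \ \sum_{s\le j}\frac{\theta_s}{y_j-y_{s-1}}\ge1\ \text{ for all } j\Big\}.
\]
We have $\rho_2=3/4$ and $\ln J-\frac12\le1/\rho_J\le\ln J+6$. The logarithmic decay persists if we relax only the assumption of identical distributions in BBW's demand structure (Proposition \ref{prop:indep}), and it persists if firms randomize (Proposition \ref{prop:mixed}). It disappears if the platform can make confidential recommendations: the sharp guarantee is then $1/e$ (Theorem \ref{thm:conf}).

\subsection{Policy Relevance}

Free promotion of weak sellers may look favorable to competition. In the optimal campaign it is the payment that induces these sellers to stop undercutting the strong ones. The results also separate two kinds of price coordination. With public terms, a large and diverse set of advertisers can hold the platform to a vanishing share of the integrated profit. With confidential terms, no number of advertisers can.

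\subsection{Related Literature}

The closest work is BBW. The model, the best-value pricing policy, the bidding equilibrium, and the idea of holding each firm to its outside option are theirs. Bergemann and Bonatti (2024) study a related model with quality choice, and Bergemann, Bonatti, and Wu (2025b) study budget-controlled bidding algorithms. We know of no earlier solution of the BBW problem for asymmetric firms, and of no earlier bound on the share of the integrated profit.

Extracting surplus by lowering outside options is familiar from Jehiel, Moldovanu, and Stacchetti (1996) and Segal (1999). That asymmetric cartels without side payments compensate members through inefficient market shares is known from Schmalensee (1987), Harrington (1991), and Mikl\'os-Thal (2011). Our boosts are an instance of that principle. As in Aggarwal, Badanidiyuru, and Mehta (2019), they arise as Lagrange multipliers. Private recommendations as a coordination device go back to Myerson (1982), and Ortner, Sugaya, and Wolitzky (2024) study them in cartels.

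Several papers use the allocation of traffic to influence prices, including Hagiu and Jullien (2011), Johnson, Rhodes, and Wildenbeest (2023), and Yang, Horel, and Dahleh (2026). In Li (2026) and Lee and Li (2026), a consumer-minded platform mismatches buyers in order to lower prices. Here the platform mismatches them in order to raise prices.

Finally, $1/\rho_J$ is the best constant in a one-sided weak-type inequality for $J$ point masses. Its logarithmic order is in line with the estimates of Macintyre and Fuchs (1940) and Stein and Weiss (1969). We do not use these estimates. Our additive error bound comes from an energy argument of the kind common in potential theory.

\section{Model}\label{sec:model}

\paragraph{Payoffs and Information}
Firms $j\in N=\{1,\dots,J\}$, $J\ge2$, each produce one good at zero cost. Consumers have unit demand and quasilinear utility, with values in $[0,\bv]$. Each firm posts a price $p_j\ge0$ that is available to everyone who considers its product. The platform observes the values of its users. All distributions are common knowledge.

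\paragraph{Off-platform Consumers}
The loyal consumers of firm $j$ consider only product $j$. Let $D_j(q)$ be the finite mass of those with value at least $q$, and let $R_j(q)=qD_j(q)$. The function $R_j$ is upper semicontinuous.

\paragraph{On-platform Consumers}
The value vectors $v$ of the shoppers are distributed according to a finite Borel measure $\mu$ on $[0,\bv]^J$. A shopper sees one sponsored offer and all posted prices. She takes the sponsored offer when indifferent. Without it she would obtain
\[
u(v,p)=\max_k\,(v_k-p_k)_+ ,
\]
so the most that firm $j$ can collect from her is the \emph{best-value price}
\[
w_j(v,p)=\big(v_j-u(v,p)\big)_+\le\min(v_j,p_j).
\]
This price is nondecreasing in $p$. We write $m_j(v)=\max_{k\ne j}v_k$ and $d_j(v)=v_j-m_j(v)$. A \emph{favorite} of a shopper is a firm with the highest $v_j$.

A \emph{market} is a tuple $(\mu,D_1,\dots,D_J)$. BBW study $\mu=\lambda F^{\otimes J}$ and $D_j=(1-\lambda)(1-F)/J$, where $F$ has a positive density.

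\paragraph{Benchmarks}
An owner of the platform and of all firms earns the \emph{integrated profit}
\[
\Pi^I=\max_p\Pi(p),\qquad \Pi(p)=\sum_jR_j(p_j)+\int\Big(\max_jv_j-u(v,p)\Big)d\mu .
\]
We assume $\Pi^I>0$. The \emph{outside option} of firm $j$ is its best profit against rivals who give their goods to shoppers for free:
\begin{equation}\label{eq:O}
O_j=\max_q\big\{R_j(q)+q\,\mu(d_j\ge q)\big\}.
\end{equation}
Both maxima exist by upper semicontinuity. We fix a maximizer $q_j$ in \eqref{eq:O}.

\section{Data-Augmented Auctions}

After prices are posted, the platform sells the slot for each shopper in a second-price auction. We use the bidding equilibrium in BBW's Proposition 1, in which firm $j$ both bids and advertises $w_j(v,p)$. Define
\[
B_j(q)=R_j(q)+\int\min\big(q,d_j(v)_+\big)\,d\mu .
\]

\begin{proposition}[Auction Prices]\label{prop:auction}
In every market, firm $j$ earns $B_j(p_j)$ in the auction, whatever its rivals post. Each shopper obtains $u(v,p)$, and the on-platform allocation is efficient.
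\end{proposition}

\paragraph{Proof of Proposition \ref{prop:auction}}
Since $\max(u,m_j)=\max(v_j-p_j,m_j)$, the profit of firm $j$ on shopper $v$ is
\[
\big(w_j-\max_{k\ne j}w_k\big)_+=\big(v_j-\max(u,m_j)\big)_+=\min\big(p_j,(d_j)_+\big).
\]
If some bid is positive, a favorite wins and leaves the shopper with $u$. Otherwise $u=\max_jv_j$, and the shopper herself obtains the efficient surplus.\hfill\qed

\medskip
The equilibrium prices of firm $j$ are thus the maximizers of $B_j$. Let $\underline p^B_j$ and $\bar p^B_j$ be the smallest and the largest maximizer in $[0,\bv]$.

\section{Managed Advertising Campaigns}

\subsection{Managed Campaigns: Mechanism}

The timing follows BBW.
\begin{enumerate}
\item The platform announces fees $T_j\ge0$, a steering policy, and a pricing policy.
\item Simultaneously, each firm accepts or rejects and posts a price. A firm that accepts pays $T_j$.
\item The steering policy selects a participating firm (or none) for each shopper, and the pricing policy selects a nonnegative sponsored price. Both may depend on $v$, on the participation decisions, and on the posted prices. Firms keep their sales revenue.
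\end{enumerate}
The steering policy may split the shoppers who share a value vector. \emph{Gross profit} means sales revenue before fees. Until Section \ref{sec:ext}, equilibrium means pure-strategy Nash equilibrium among the firms. As in BBW, the platform selects the equilibrium it prefers.

A \emph{steering rule} is a measurable map $x:[0,\bv]^J\to\mathbb R_+^J$ with $\sum_jx_j\le1$. It is \emph{efficient} if it assigns every shopper to a favorite. An \emph{outcome} is a pair $(p,x)$, and it gives firm $j$ the profit
\[
\pi_j(p,x)=R_j(p_j)+\int x_j(v)\,w_j(v,p)\,d\mu .
\]
An outcome is \emph{sustainable} if $\pi_j(p,x)\ge O_j$ for all $j$. Let
\begin{equation}\label{eq:program}
\Pi^*=\max\Big\{\sum_j\pi_j(p,x):(p,x)\text{ is sustainable}\Big\}.
\end{equation}
An outcome is \emph{complete} if $\sum_jx_j(v)=1$ and $x_j(v)>0$ only when $v_j\ge u(v,p)$. Any outcome can be completed without lowering any $\pi_j$: move to a favorite all shoppers who are unassigned or are assigned to a firm with $w_j=0$.

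\begin{definition}[Best-Value Pricing with Floors]\label{def:floor}
Fix a complete outcome $(p^*,x^*)$. A firm is \emph{eligible} if it accepts and posts $p_j\ge p_j^*$. If all firms are eligible, the platform steers by $x^*$. Otherwise it steers each shopper to her favorite eligible firm. The selected firm $j$ advertises $w_j(v,p)$.
\end{definition}

\begin{definition}[Boosted Steering]
A rule is \emph{boosted} at $p^*$ if there are boosts $\alpha_j\ge1$ and an ordered partition of the firms into tiers with the following property. Almost every shopper with $\max_jw_j(v,p^*)>0$ is assigned to the first tier that contains a firm with $w_j(v,p^*)>0$, and within that tier to firms that maximize $\alpha_jw_j(v,p^*)$.
\end{definition}

\subsection{Managed Campaigns: Equilibrium}

\begin{theorem}[Optimal Managed Campaign]\label{thm:opt}
In every market, the maximum in \eqref{eq:program} is attained. Let $(p^*,x^*)$ be any complete maximizer.
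\begin{enumerate}
\item In any equilibrium of any campaign, total gross profit is at most $\Pi^*$ and platform revenue is at most $\Pi^*-\sum_jO_j$.
\item Best-value pricing with floors $p^*$, steering $x^*$, and fees $T_j=\pi_j(p^*,x^*)-O_j$ has an equilibrium in which all firms accept and post $p^*$. It attains both bounds.
\item The rule $x^*$ is boosted at $p^*$. Every firm with $T_j>0$ is in the last tier and has $\alpha_j=1$. A single tier suffices if some steering rule at $p^*$ gives every firm more than $O_j$.
\end{enumerate}
\end{theorem}

The remaining proofs are in the Appendix. The floor deters price cuts, because a firm that violates it faces its rivals' best-value offers and earns at most $O_j$. Nothing is needed to deter price increases: these help all rivals, so a profitable increase would contradict optimality. Fees collect whatever a firm earns above $O_j$. When a firm's fee is already zero, the platform can reward it further only with traffic, and the boost is the shadow price of that reward.

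\subsection{Comparing Advertising Mechanisms}

\begin{theorem}[Prices and Welfare]\label{thm:prices}
In every market, every revenue-optimal campaign induces posted prices $p\ge\underline p^B$, and some revenue-optimal campaign induces $p\ge\bar p^B$. Relative to the auction with prices $\underline p^B$ and $\bar p^B$, respectively, almost every consumer is weakly worse off and total welfare is weakly lower.
\end{theorem}

The comparison holds firm by firm, and it holds although the campaign may mismatch shoppers. The reason is that moving a firm's price up to its auction level is a Pareto improvement among the firms. The firm gains at least as much as it would in the auction, and its rivals face a weaker alternative.

\section{Attaining the Integrated Profit}

\subsection{Symmetric and Asymmetric Markets}

Call a market \emph{symmetric} if it is invariant under a group of permutations of the firms that can move any firm to any other. This covers exchangeable values as well as firms evenly spaced on a circle. The \emph{BBW campaign} uses best-value prices, has no floors, and steers each shopper to her favorite participant, with ties split evenly.

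\begin{proposition}[When Integration Is Attained]\label{prop:when}\strut
\begin{enumerate}
\item $\Pi^*=\Pi^I$ if and only if some maximizer of $\Pi$ is sustainable together with some efficient steering rule.
\item In a symmetric market, $\Pi^*=\Pi^I$ and the BBW campaign is optimal.
\item Let $\mu$ have a positive density on $[0,\bv]^J$, let each $R_j$ be differentiable on $(0,\bv)$, and let $p^I\in(0,\bv)^J$ maximize $\Pi$. If the coordinates of $p^I$ are not all equal, then accepting and posting $p^I$ is not an equilibrium of the BBW campaign.
\end{enumerate}
\end{proposition}

Part (2.) contains Theorem 3 of BBW. Part (3.) shows that their campaign depends on equal prices. Floors repair this defect, but they cannot make an unsustainable outcome sustainable.

\paragraph{Example}
Let $v_1\sim U[1,2]$ and $v_2\sim U[0,1]$ be independent. A mass $\lambda\in(0,1)$ of consumers are shoppers, and each firm has a mass $(1-\lambda)/2$ of loyals with the same marginal distribution. All shoppers prefer product 1. Nevertheless, \emph{every optimal campaign sells product 2 to a positive mass of shoppers}, and so $\Pi^*<\Pi^I$.

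Suppose not. Sustainability then forces $p_2=1/2$, and we may assign all shoppers to firm 1. Theorem \ref{thm:prices} gives $p_1\ge1$, since $B_1$ is strictly increasing on $[0,1]$. Raise $p_2$ by a small $t>0$. On $E=\{v_1<1.1,\ v_2>0.9\}$, the utility $u$ falls by $t$, so firm 1 gains at least $t\mu(E)$. Firm 2 loses $(1-\lambda)t^2/2$. It is compensated by a mass $(1-\lambda)t^2$ of shoppers in $E$, who pay it $1/2+t$, and this costs firm 1 at most $2t^2$. The new outcome is sustainable and more profitable, a contradiction.

\subsection{The Worst-Case Share}

Let $\rho_J$ be the infimum of $\sum_{s=1}^J\theta_s$ over all $\theta\in\mathbb R^J_+$ and $0=y_0<y_1<\dots<y_J=1$ such that
\begin{equation}\label{eq:ladder}
\sum_{s=1}^{j}\frac{\theta_s}{y_j-y_{s-1}}\ge1\qquad\text{for } j=1,\dots,J.
\end{equation}

\begin{theorem}[Share of the Integrated Profit]\label{thm:share}
For every $J\ge2$,
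\[
\inf\ \frac{\Pi^*}{\Pi^I}=\rho_J ,
\]
where the infimum is over all markets with $J$ firms. Moreover, $\rho_2=3/4$ and
\[
\ln J-\tfrac12\ \le\ \frac1{\rho_J}\ \le\ \ln J+6 .
\]
\end{theorem}

The worst markets are quality ladders. A unit mass of identical shoppers values product $j$ at $1-y_{j-1}$, and firm $j$ can earn $\theta_j$ from a large loyal base at a negligible price. The integrated firm abandons all loyals and earns $1$. A platform that wants the top $j$ firms to abandon their loyals can charge about $y_j-y_{s-1}$ for product $s\le j$. It must therefore give firm $s$ a mass $\theta_s/(y_j-y_{s-1})$ of shoppers. Condition \eqref{eq:ladder} says that for every $j$ these payments use up all the traffic. The firms just above the cutoff are the costliest to compensate, and adding up their claims produces a harmonic sum.

With two firms, take values $(1,\frac12)$ and loyal profits $(\frac12,\frac14)$. If firm 2 keeps its low price, firm 1 earns $\frac12$ and the total is $\frac34$. If both raise their prices, firm 2 needs half of the shoppers and the total is again $\frac34$.

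The harder half of the theorem is that no market is worse than a ladder, however diverse its shoppers are. For each set of firms that the platform might ask to post integrated prices, duality gives weights that certify the limits of doing so. We combine these certificates along a chain of sets, chosen so that each firm's weights sum to one. What remains is an inequality about a single shopper, and it is the definition of $\rho_J$.

Fees that are negative but fixed would not improve the guarantee, because a firm on the ladder could keep the subsidy and still serve its loyals. Cash payments \emph{contingent on posted prices}, which the BBW model excludes, would restore the integrated profit.

\section{Extensions and Robustness}\label{sec:ext}

\subsection{Independent Values}

On a ladder, loyals and shoppers have different value distributions. The logarithmic decay does not depend on this.

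\begin{proposition}[Independent Values]\label{prop:indep}
For infinitely many $J$ there are distributions $F_1,\dots,F_J$ and a $\lambda\in(0,1)$ with the following property. If $\mu=\lambda F_1\otimes\dots\otimes F_J$, and firm $j$ has a mass $(1-\lambda)/J$ of loyals with distribution $F_j$, then $\Pi^*/\Pi^I=O(1/\ln J)$.
\end{proposition}

\subsection{Mixed Strategies}

Allowing the firms to randomize does not change even the leading constant.

\begin{proposition}[Mixed Equilibria]\label{prop:mixed}
As $J\to\infty$, there are markets in which every pure or mixed equilibrium of every campaign has expected gross profit at most $(1+o(1))\,\Pi^I/\ln J$.
\end{proposition}

\subsection{Confidential Campaigns}

In a \emph{confidential campaign}, the platform commits to a lottery over pairs consisting of a campaign and a profile of messages. Each firm learns only its own message and its own fee before it decides whether to accept and what to post. The solution concept is Bayes--Nash equilibrium.

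\begin{theorem}[Confidential Campaigns]\label{thm:conf}
In every market, some confidential campaign with two messages per firm has an equilibrium with expected gross profit at least $\Pi^I/e$ in which each firm nets exactly $O_j$. The constant is sharp: as $J\to\infty$, there are markets in which no equilibrium of any confidential campaign has expected gross profit above $(1/e+o(1))\,\Pi^I$.
\end{theorem}

Confidentiality hides the cutoff on the ladder. A firm that is asked to raise its price does not know how many firms below it were asked too. The platform can thus pay it only when the cutoff is far below it, which is when traffic is worth the most to that firm.

\section{Conclusion}

Two conclusions of BBW require no distributional assumptions: best-value pricing is optimal, and the optimal campaign hurts consumers relative to an auction. Efficient matching and the integrated profit do depend on the distribution. Without symmetry, the platform buys high prices with misdirected traffic. The share of the integrated profit that it can guarantee is exactly $\rho_J$ with public terms, and at least $1/e$ with confidential terms.

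Some questions remain. For $J\ge3$ we have an exact variational formula for $\rho_J$ but no closed form, and we determine $1/\rho_J-\ln J$ only up to a bounded interval. For mixed equilibria and confidential campaigns, our constants are sharp only as $J\to\infty$. Finally, like BBW, we do not claim that the optimal campaign has a unique equilibrium.

\appendix
\section{Appendix}

A maximum over the empty set is zero, and $H_n=\sum_{i\le n}1/i$. We use the following case of the minimax theorem of Sion (1958): if $Y\subset\mathbb R^J$ is nonempty, compact, and convex, and $A\subset\mathbb R^J$ is nonempty and convex, then $\max_{t\in Y}\inf_{\alpha\in A}\alpha\cdot t=\inf_{\alpha\in A}\max_{t\in Y}\alpha\cdot t$. For $A=[1,\infty)^J$, the inner infimum on the left is $\sum_jt_j$ if $t\ge0$ and $-\infty$ otherwise. Hence:
\begin{equation}\label{eq:minimax}
\begin{gathered}
\text{if }\textstyle\sum_jt_j\le\Gamma\text{ for all }t\in Y\cap\mathbb R^J_+\text{, and }\Gamma'>\Gamma,\\
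\text{then some }\alpha\ge\one\text{ satisfies }\alpha\cdot t\le\Gamma'\text{ for all }t\in Y.
\end{gathered}
\end{equation}

\paragraph{Proof of Theorem \ref{thm:opt}}
\emph{Existence.} If $p_j=q_j>0$, then on $\{d_j\ge q_j\}$ firm $j$ is the unique favorite and $w_j=q_j$. If $q_j=0$, then $O_j=0$. So the prices $(q_j)_j$ with efficient steering are sustainable. Lowering a price above $\bv$ to $\bv$ reduces no profit, so we may take $p\in[0,\bv]^J$. The steering rules form a weak$^*$ compact subset of $L^\infty(\mu)^J$. Since $w_j$ is Lipschitz in $p$ uniformly in $v$, the integral $\int x_jw_j\,d\mu$ is jointly continuous in $(p,x)$. Each $\pi_j$ is therefore upper semicontinuous, the sustainable set is compact, and the maximum is attained.

(1.) Suppose firm $j$ rejects and posts $q$. No other offer gives a shopper more than $m_j$, so $j$ sells to all shoppers with $d_j>q$. Letting $q\uparrow q_j$ shows that $j$ can secure any profit below $O_j$, whatever the others do. In equilibrium, its gross profit $G_j$ minus the fee it pays is thus at least $O_j$.

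Let $p$ be the posted prices and let $x_j(v)$ be the fraction of shoppers $v$ who buy product $j$, through either channel. A buyer obtains at least $u(v,p)$ and so pays at most $w_j(v,p)$. Hence $O_j\le G_j\le\pi_j(p,x)$, the outcome $(p,x)$ is sustainable, and
\begin{equation}\label{eq:chain}
\text{revenue}\le\sum_j(G_j-O_j)\le\sum_j\big(\pi_j(p,x)-O_j\big)\le\Pi^*-\sum_jO_j .
\end{equation}

(2.) The fees are nonnegative by sustainability. If all firms accept and post $p\ge p^*$, a selected firm $j$ has $v_j\ge u(v,p^*)\ge u(v,p)$. Its offer gives the shopper exactly $u(v,p)$ and is taken, so gross profits are $\pi_j(p,x^*)$. At $p=p^*$, firm $j$ nets $O_j$.

Suppose $j$ accepts and raises its price. No rival's profit falls. If its own profit rose, the new outcome would be sustainable with a total above $\Pi^*$, which is impossible.

Suppose $j$ becomes ineligible and posts $q$. Each shopper is offered her favorite rival at the best-value price, and takes this offer if $m_j\ge u$. Otherwise $u>m_j$, which forces $u=v_j-q$ and $d_j>q$. So $j$ earns at most $R_j(q)+q\mu(d_j>q)\le O_j$. No deviation is profitable.

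(3.) Fix $p^*$. The rule $x^*$ maximizes the affine function $\sum_j\pi_j$ over a convex set, subject to the affine constraints $\pi_j\ge O_j$. By the Fritz John conditions for convex programs, there is a nonzero $(\nu_0,\nu)\ge0$ such that $\nu_jT_j=0$ for all $j$ and $x^*$ maximizes $\sum_j(\nu_0+\nu_j)\pi_j$ over all steering rules. Thus $x^*$ assigns almost every shopper with $\max_j(\nu_0+\nu_j)w_j>0$ entirely to maximizers of $(\nu_0+\nu_j)w_j$.

If $\nu_0>0$, use one tier and $\alpha_j=1+\nu_j/\nu_0$. This case must occur if some rule satisfies all constraints strictly. If $\nu_0=0$, let the first tier be $\{j:\nu_j>0\}$, with boosts proportional to $\nu_j$. These firms pay no fee. Remove them, together with all shoppers for whom one of them has $w_j>0$. The removed firms earn nothing from the remaining shoppers, and the remaining firms earn nothing from the removed shoppers. So $x^*$ solves the same problem for the remaining firms and shoppers, and we conclude by induction.\hfill\qed

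\paragraph{Proof of Theorem \ref{thm:prices}}
In a revenue-optimal campaign, all inequalities in \eqref{eq:chain} are equalities. So $(p,x)$ solves \eqref{eq:program} and almost every buyer pays $w_j(v,p)$. Shoppers therefore obtain exactly $u(v,p)$; note that $u=0$ for those who do not buy.

Take any outcome $(p,x)$ and any $q>p_j$. Let $p'$ replace $p_j$ by $q$, and let $x'$ agree with $x$ except that it assigns $E=\{d_j>p_j\}$ to firm $j$. On $E$ we have $u(v,p)=v_j-p_j>m_j$, so $w_j(v,p)=p_j$ and $w_k(v,p)=0$ for $k\ne j$. Off $E$, no best-value price falls. Hence no rival loses. On $E$ we also have $w_j(v,p')\ge\min(q,d_j)$, and so
\[
\pi_j(p',x')-\pi_j(p,x)\ge R_j(q)-R_j(p_j)+\int_E\big(\min(q,d_j)-p_j\big)d\mu=B_j(q)-B_j(p_j).
\]
If an optimal outcome had $p_j<\underline p_j^B$, taking $q=\underline p^B_j$ would give a sustainable outcome with a larger total. Taking $q=\bar p^B_j$ for each firm with $p_j<\bar p^B_j$ in turn preserves optimality, and Theorem \ref{thm:opt} implements the result.

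In both mechanisms, a shopper obtains $u(v,p)$ and a loyal consumer obtains $(v_j-p_j)_+$. Both are nonincreasing in $p$. Off-platform welfare is nonincreasing in $p$, and the auction is efficient on the platform.\hfill\qed

\paragraph{Proof of Proposition \ref{prop:when}}
(1.) We have $\sum_j\pi_j(p,x)\le\Pi(p)$, with equality if and only if $x$ assigns almost every shopper with $\max_jw_j>0$ to a favorite. The other shoppers can be reassigned to favorites without changing profits.

(2.) Since $u(v,p\wedge p')=\max\{u(v,p),u(v,p')\}$ and $u(v,p\vee p')\le\min\{u(v,p),u(v,p')\}$, we have
\[
\Pi(p\vee p')+\Pi(p\wedge p')\ge\Pi(p)+\Pi(p').
\]
So the coordinatewise maximum of maximizers is a maximizer. Applying this to the images of one maximizer under the group gives a maximizer of the form $\hat p\one$.

Let $x$ split shoppers evenly among favorites. By symmetry, for each $q$,
\[
R_j(q)+\int x_j\min(v_j,q)\,d\mu=\Pi(q\one)/J .
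\]
In the BBW campaign with rivals at $\hat p$, a participant that posts $q$ earns at most this amount, with equality at $q=\hat p$. A firm that rejects earns at most $O_j$, as in Theorem \ref{thm:opt}. The $O_j$ are all equal and $\sum_jO_j\le\Pi^*\le\Pi^I$. So the fees $\Pi^I/J-O_j$ are nonnegative, and accepting and posting $\hat p$ is an equilibrium with gross profit $\Pi^I$.

(3.) Let $j$ have the lowest price and let $p_k^I>p_j^I$. Let $E$ be the set of shoppers whose unique favorite is $k$ and for whom $v_j-p^I_j>\max_{i\ne j}(v_i-p_i^I)_+$. It has positive measure: take $v_k$ slightly above $v_j$, both near $\bv$, and all other values near zero. If $j$ cuts its price by $t$, firm $k$ loses at least $t\mu(E)$ and no rival gains. Total profit under efficient steering is $\Pi$, which is differentiable in $p_j$ because ties have measure zero. It therefore changes by $o(t)$, and $j$ gains for small $t$.\hfill\qed

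\medskip
The proof of Theorem \ref{thm:share} uses three lemmas. For the first, fix a maximizer $p^I$ of $\Pi$ and put
\[
z_j(v)=w_j(v,p^I),\qquad V=\int\max_jz_j\,d\mu,\qquad R=\sum_jR_j(p_j^I),\qquad L_j=O_j-R_j(p^I_j).
\]
Then $\Pi^I=R+V$ and $\sum_jO_j=R+\sum_jL_j$. For $S\subseteq N$ and $j\in S$, let
\[
z_j^S=\Big(z_j-\max_{k\notin S}z_k\Big)_+ .
\]
Let $Y_S\subset\mathbb R^J$ be the set of vectors $t$ with $t_k=0$ for $k\notin S$ and $t_j=\int x_jz_j^S\,d\mu-L_j$ for $j\in S$, for some steering rule $x$. This set is convex and compact, and for $\alpha\ge0$,
\begin{equation}\label{eq:support}
\max_{t\in Y_S}\alpha\cdot t=\int\max_{j\in S}\alpha_jz_j^S\,d\mu-\sum_{j\in S}\alpha_jL_j .
\end{equation}

\begin{lemma}[Partial Integration]\label{lem:partial}
Let $p^S_j=p_j^I$ for $j\in S$ and $p^S_k=q_k$ for $k\notin S$. For each $t\in Y_S$, there is a steering rule $x$ with $\pi_j(p^S,x)\ge O_j+t_j$ for all $j\in N$.
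\end{lemma}

\begin{proof}
We have $u(v,p^S)\le\max\{u(v,p^I),\max_{k\notin S}v_k\}=u(v,p^I)+\max_{k\notin S}z_k$. Hence $w_j(v,p^S)\ge z_j^S$ for $j\in S$. For $k\notin S$ with $q_k>0$, let $C_k=\{d_k\ge q_k\}$. On $C_k$, firm $k$ is the unique favorite, so these sets are disjoint and $z_j^S=0$ there for all $j\in S$. Also $w_k(v,p^S)=q_k$ on $C_k$. Take a rule that generates $t$ and reassign each $C_k$ to firm $k$. Each $k\notin S$ then earns at least $O_k$. Each $j\in S$ earns at least $R_j(p_j^I)+L_j+t_j=O_j+t_j$.
\end{proof}

\begin{lemma}[A Single Shopper]\label{lem:single}
Let $\beta_{sj}\ge0$ for $1\le s\le j\le J$, with $\sum_{s\le j}\beta_{sj}=1$ for each $j$. Then for all $z\in\mathbb R^J_+$,
\[
\sum_{s=1}^J\max_{j\ge s}\beta_{sj}\Big(z_j-\max_{i<s}z_i\Big)_+\ \ge\ \rho_J\max_jz_j .
\]
\end{lemma}

\begin{proof}
First, $\rho_n$ is nonincreasing in $n$, and $\rho_1=1$. Indeed, insert a new point in $(y_{n-1},y_n)$ and append a zero to $\theta$. Then \eqref{eq:ladder} continues to hold.

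Assume $z\ne0$ and call the $s$th summand $\xi_s$. Let $j_1<\dots<j_n$ be the indices with $z_j>\max_{i<j}z_i$. Put $\zeta_l=z_{j_l}$, $j_0=0$, and $\zeta_0=0$. For $j_{i-1}<s\le j_i$ we have $\max_{k<s}z_k=\zeta_{i-1}$, and so $\xi_s\ge\beta_{sj_l}(\zeta_l-\zeta_{i-1})$ for all $l\ge i$. With $\theta_i=\sum_{j_{i-1}<s\le j_i}\xi_s$, this gives
\[
\sum_{i\le l}\frac{\theta_i}{\zeta_l-\zeta_{i-1}}\ge\sum_{s\le j_l}\beta_{sj_l}=1\qquad(l=1,\dots,n).
\]
Dividing $\theta$ and $\zeta$ by $\zeta_n=\max_jz_j$ yields \eqref{eq:ladder} with $n$ points. Hence $\sum_s\xi_s\ge\rho_n\zeta_n\ge\rho_J\zeta_n$.
\end{proof}

\begin{lemma}[Size of the Constant]\label{lem:size}
$\rho_2=3/4$, and $\ln J-\frac12\le1/\rho_J\le\ln J+6$ for $J\ge2$.
\end{lemma}

\begin{proof}
Fix $y$ and let $g_s=y_s-y_{s-1}$. Let $K$ be the lower triangular matrix with $K_{js}=1/(y_j-y_{s-1})$ for $s\le j$. The solution of $K\theta=\one$ is positive. Indeed $\theta_1=g_1$, and by induction
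\[
\frac{\theta_j}{g_j}=1-\sum_{s<j}K_{js}\theta_s>1-\sum_{s<j}K_{j-1,s}\theta_s=0 .
\]
By reflecting the interval, the solution of $K^\top\omega=\one$ is positive too. If $K\theta'\ge\one$, then $\one\cdot\theta'=\omega^\top K\theta'\ge\omega^\top K\theta=\one\cdot\theta$. So we may take equality in \eqref{eq:ladder}. For $J=2$ this gives $\theta_1+\theta_2=y_1+(1-y_1)^2$, whose minimum is $3/4$.

\emph{Lower bound on $1/\rho_J$.} Let $b_n=\int_0^1\frac{t(t+1)\cdots(t+n-1)}{n!}\,dt$, with $b_0=1$; these are the Adams--Bashforth coefficients. They are positive and nonincreasing, and
\[
\Big(\sum_{n\ge0}b_nx^n\Big)\Big(\sum_{n\ge0}\frac{x^n}{n+1}\Big)=\int_0^1(1-x)^{-t}dt\cdot\frac{-\ln(1-x)}{x}=\frac1{1-x}.
\]
Thus $y_j=j/J$ and $\theta_s=b_{s-1}/J$ satisfy \eqref{eq:ladder} with equality. Averaging over $j$ gives $\sum_s\theta_sH_{J-s+1}=1$. Both factors are nonincreasing in $s$, so Chebyshev's sum inequality gives
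\[
\frac1{\rho_J}\ge\frac1{\sum_s\theta_s}\ge\frac1J\sum_{n\le J}H_n>H_J-1>\ln J-\tfrac12 .
\]

\emph{Upper bound on $1/\rho_J$.} Fix any $y$, let $K\theta=\one$, and put $c=1/\sum_s\theta_s$ and $\phi=c\theta$. Both $\phi$ and $g$ are probability vectors and $K\phi=c\one$. Hence $c=g^\top K\phi=\phi^\top K\phi$. For $j>s$ we have $\frac{g_j}{y_j-y_{s-1}}\le\ln\frac{y_j-y_{s-1}}{y_{j-1}-y_{s-1}}$, so the first identity gives
\begin{equation}\label{eq:lin}
c\le1+\sum_s\phi_s\ln(1/g_s).
\end{equation}
Let $I_s=[y_{s-1},y_s]$, and let $\Delta_{sj}$ be the diameter of $I_s\cup I_j$. The second identity reads
\[
c=\sum_s\frac{\phi_s^2}{2g_s}+\mathcal E,\qquad\mathcal E=\sum_{s,j}\frac{\phi_s\phi_j}{2\Delta_{sj}},
\]
where the last sum is over all ordered pairs. Now $1/(2\Delta)=\int_0^\infty(r-\Delta)_+r^{-3}dr$, and $(r-\Delta_{sj})_+$ is the length of the set of $t$ with $I_s\cup I_j\subseteq[t,t+r]$. Writing $\Phi(t,r)$ for the sum of $\phi_s$ over $I_s\subseteq[t,t+r]$, we obtain
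\[
\mathcal E=\int_0^\infty r^{-3}\int_{-r}^1\Phi(t,r)^2\,dt\,dr .
\]
We have $\int\Phi(t,r)\,dt=r\psi(r)$, where $\psi(r)=\sum_s\phi_s(1-g_s/r)_+$. By Cauchy--Schwarz and $\psi^2\ge2\psi-1$,
\[
\mathcal E\ge\int_{1/J}^\infty\frac{\psi(r)^2}{r(1+r)}\,dr\ge2\int_{1/J}^\infty\frac{\psi(r)}{r(1+r)}\,dr-\ln(1+J).
\]
With $\gamma_s=\max(g_s,1/J)$,
\[
\int_{1/J}^\infty\frac{(1-g_s/r)_+}{r(1+r)}\,dr\ge\int_{\gamma_s}^\infty\frac{1-\gamma_s/r}{r(1+r)}\,dr\ge\ln(1/\gamma_s)-1 .
\]
Therefore
\begin{equation}\label{eq:quad}
c\ge\sum_s\frac{\phi_s^2}{2g_s}+2\sum_s\phi_s\ln(1/\gamma_s)-2-\ln(1+J).
\end{equation}
Subtract \eqref{eq:quad} from twice \eqref{eq:lin} and maximize over each $\phi_s$:
\[
c\le4+\ln(1+J)+\sum_s\Big(2\phi_s\ln\frac{\gamma_s}{g_s}-\frac{\phi_s^2}{2g_s}\Big)\le4+\ln(1+J)+\sum_s2g_s\ln^2\frac{\gamma_s}{g_s}.
\]
Since $x\ln^2(1/x)\le4/e^2$ on $(0,1]$, each term of the last sum is at most $8/(e^2J)$. Thus $c\le\ln(1+J)+4+8/e^2<\ln J+6$.
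\end{proof}

\paragraph{Proof of Theorem \ref{thm:share}}
\emph{The guarantee.} Let $\Gamma=\Pi^*-\sum_jO_j\ge0$ and fix $\Gamma'>\Gamma$. By Lemma \ref{lem:partial}, every nonnegative $t\in Y_S$ gives a sustainable outcome, so $\sum_jt_j\le\Gamma$. By \eqref{eq:minimax} and \eqref{eq:support}, for each nonempty $S$ there are weights $\alpha^S_j\ge1$, $j\in S$, with
\begin{equation}\label{eq:cert}
\int\max_{j\in S}\alpha^S_jz_j^S\,d\mu\le\sum_{j\in S}\alpha_j^SL_j+\Gamma' .
\end{equation}

Give each firm a balance of $1$ and let $S_1=N$. At step $s$, subtract $\tau_s\alpha_j^{S_s}$ from the balance of each $j\in S_s$, where $\tau_s\ge0$ is the largest number that keeps all balances nonnegative. Remove one firm with zero balance to obtain $S_{s+1}$. Relabel the firms in order of removal, so that $S_s=\{s,\dots,J\}$. The numbers $\beta_{sj}=\tau_s\alpha_j^{S_s}$ satisfy $\sum_{s\le j}\beta_{sj}=1$ for all $j$. The case $j=J$ shows that $\sum_s\tau_s\le1$.

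Multiply \eqref{eq:cert} for $S_s$ by $\tau_s$ and sum over $s$. Applying Lemma \ref{lem:single} to each shopper gives $\rho_JV\le\sum_jL_j+\Gamma'$. Letting $\Gamma'\downarrow\Gamma$,
\[
\Pi^*=R+\sum_jL_j+\Gamma\ge R+\rho_JV\ge\rho_J\Pi^I .
\]

\emph{Sharpness.} Given $0=y_0<\dots<y_J=1$, $\theta\ge0$, and $\eps\in(0,1)$, define the \emph{ladder} $(y,\theta,\eps)$. It has a unit mass of shoppers with $v_j=1-y_{j-1}$, and firm $j$ has a mass $\theta_j/\eps$ of loyals with value $\eps$. Posting $p=\one$ shows that $\Pi^I\ge1$. Also $O_j\ge\theta_j=\max R_j$.

Call firm $j$ \emph{high} if $p_j>\eps$; a high firm earns nothing from its loyals. Let $k(p)$ be the largest $k\ge0$ such that firms $1,\dots,k$ are all high. Then $u\ge1-y_{k(p)}-\eps$, and so
\begin{equation}\label{eq:w}
w_j\le\big(y_{k(p)}-y_{j-1}+\eps\big)_+\qquad\text{for all }j.
\end{equation}

Let $(y,\theta)$ satisfy \eqref{eq:ladder}, fix $\delta\in(0,1)$, and consider the ladder $(y,(1+\delta)\theta,\eps)$. A sustainable outcome with $k(p)=k\ge1$ requires
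\[
1\ge\sum_{j\le k}x_j\ge\sum_{j\le k}\frac{(1+\delta)\theta_j}{y_k-y_{j-1}+\eps}.
\]
For small $\eps$ this contradicts \eqref{eq:ladder} for every $k\ge1$. Hence $k(p)=0$, and \eqref{eq:w} gives $\Pi^*\le(1+\delta)\sum_j\theta_j+\eps$. Let $\eps\to0$, then $\delta\to0$, and take the infimum over $(y,\theta)$. Lemma \ref{lem:size} completes the proof.\footnote{Atoms are not essential. Spread shoppers' values independently over $[v_j,v_j+\eps]$ and loyal values over $[\eps,(1+\delta)\eps]$, and call a firm high if $p_j>(1+\delta)\eps$. The argument goes through with $3\eps$ in \eqref{eq:w} and one more factor $1+\delta$ in the bound on $\Pi^*$.}\hfill\qed

\paragraph{Proof of Proposition \ref{prop:indep}}
Let $n$ be large and $J=n^3$. Arrange the firms in $n$ levels of $n^2$ firms each. Put $\eps=1/(2n)$ and $\theta=12/(n\ln n)$. For a firm at level $i$, the distribution $F_j$ puts probability $\eps/2$ on $1-(i-1)/n$ and the rest on $\eps$. Choose $\lambda$ so that, with the mass of shoppers rescaled to one, each firm has a loyal mass $2\theta/(\eps n^2)$. Then $\max R_j=R_j(\eps)=2\theta/n^2$, whereas $R_j(q)\le\theta/n^2$ for $q>\eps$. In a sustainable outcome, a firm that posts more than $\eps$ must therefore earn at least $\theta/n^2$ from shoppers.

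Let $\eta=e^{-n/8}\ge(1-\eps/2)^{n^2/2}$. This bounds the mass of shoppers who have value $\eps$ for all members of a given set of at least $n^2/2$ firms. In particular, $\Pi^I\ge1-\eta$.

Fix a sustainable outcome. Let $k\ge0$ be the largest integer such that, at each level $1,\dots,k$, more than half of the firms post more than $\eps$. Outside a set of shoppers of mass at most $\eta$, we have $u\ge1-k/n-\eps$. For these shoppers, the best-value prices at level $i\le k$ are at most $(k-i+1)/n+\eps\le\frac32(k-i+1)/n$. Level $i$ must earn at least $\theta/2$ from shoppers, of which at most $\eta\le\theta/4$ comes from the exceptional set. So it needs a mass of at least $n\theta/(6(k-i+1))$. Summing over $i\le k$ gives $H_k\le6/(n\theta)=\frac12\ln n$, and hence $k\le\sqrt n$. Total profit is at most $2n\theta+k/n+\eps+\eta=O(1/\ln J)$.\hfill\qed

\paragraph{Proof of Proposition \ref{prop:mixed}}
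Let $J$ be large and $c=\ln J-3\ln\ln J$. Take the ladder with $y_j=j/J$, $\eps=1/J^2$, and $\theta_j=\theta=(1/J+\eps)/c$ for all $j$. Fix an equilibrium, and let $\sigma_j$ be the probability that firm $j$ is high. If $\sigma_j>0$, then conditional on being high, firm $j$ expects at least $O_j\ge\theta$ from shoppers. Let $\ell\ge0$ be the largest integer with $\sigma_1,\dots,\sigma_\ell>0$, so that $k(p)\le\ell$ almost surely.

Suppose $\ell\ge1$. By \eqref{eq:w}, $w_\ell\le1/J+\eps$, and $w_\ell=0$ unless firms $1,\dots,\ell-1$ are all high. The firms randomize independently, so $\prod_{j<\ell}\sigma_j\ge1/c$. It follows that $\sum_{j<\ell}(1-\sigma_j)\le\ln c$.

Again by \eqref{eq:w}, $w_j\le(\ell-j+1)(1/J+\eps)$ for $j\le\ell$. So firm $j$ sells to an expected mass of at least $\sigma_j/(c(\ell-j+1))$ shoppers. These masses sum to at most one, and thus
\[
c\ge\sum_{j\le\ell}\frac{\sigma_j}{\ell-j+1}\ge H_\ell-1-\ln c .
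\]
Hence $\ell\le c\,e^{c+1}\le eJ/\ln^2J$, a bound that also holds if $\ell=0$. Gross profit is at most $J\theta+\ell/J+\eps=(1+o(1))/\ln J$, while $\Pi^I\ge1$.\hfill\qed

\paragraph{Proof of Theorem \ref{thm:conf}}
\emph{Implementation.} Let $Y$ be the convex hull of the sets $Y_S$, $S\subseteq N$. It is compact and contains $0\in Y_\emptyset$. Let $t^*$ maximize $\sum_jt_j$ over $Y\cap\mathbb R^J_+$, with value $\Gamma$. Write $t^*=\sum_S\kappa_St^S$, where $t^S\in Y_S$ and $\kappa$ is a probability vector. Let $(p^S,x^S)$ be a completion of the outcome that Lemma \ref{lem:partial} provides for $t^S$.

The platform draws $S$ from $\kappa$ and tells firm $j$ only whether $j\in S$, which determines $p_j^S$. It runs the campaign of Definition \ref{def:floor} for $(p^S,x^S)$, except that eligibility now requires posting exactly $p_j^S$. The fee of firm $j$ is its expected profit given its message, minus $O_j$. This fee is nonnegative when $j\notin S$ by Lemma \ref{lem:partial}. When $j\in S$, it is at least $t_j^*/\Pr(j\in S)\ge0$. An obedient firm nets $O_j$, and any deviation yields at most $O_j$, as in Theorem \ref{thm:opt}. Expected gross profit is at least $R+\sum_jL_j+\Gamma$. It suffices to show that $\sum_jL_j+\Gamma\ge V/e$.

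\emph{The guarantee.} Fix $\Gamma'>\Gamma$. By \eqref{eq:minimax} applied to $Y$, a \emph{single} vector $\alpha\ge\one$ satisfies \eqref{eq:cert} for all $S$. Take $S(r)=\{j:\alpha_j\le r\}$ and integrate \eqref{eq:cert} against $r^{-2}dr$ over $r\ge1$. The right side integrates to $\sum_jL_j+\Gamma'$.

For the left side, fix a shopper and let $M(r)=\max\{z_j:\alpha_j>r\}$. If $M(r/e)>M(r)$, then some $j$ with $r/e<\alpha_j\le r$ has $z_j=M(r/e)$. Hence
\[
\max_{j\in S(r)}\alpha_jz_j^{S(r)}\ge\frac re\big(M(r/e)-M(r)\big).
\]
The function $M$ is nonincreasing, equals $\max_jz_j$ on $(0,1)$, and vanishes for large $r$. A downward jump of $M$ at a point $a\ge1$ contributes to $M(r/e)-M(r)$ exactly for $r\in[a,ea)$, and $\int_a^{ea}dr/r=1$. Therefore
\[
\int_1^\infty\frac re\big(M(r/e)-M(r)\big)\frac{dr}{r^2}=\frac1e\max_jz_j .
\]
Integrating over shoppers and letting $\Gamma'\downarrow\Gamma$ gives $V/e\le\sum_jL_j+\Gamma$.

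\emph{Sharpness.} Put $n=\sqrt J$ and $\alpha_j=e^{(j-1)/n}$. Take the ladder with $y_j=j/J$, $\eps=e^{-J}$, and $\theta_j=\theta=n(e^{1/n}-1)/(eJ)$ for all $j$. Consider any realized outcome $(p,x)$, with $k=k(p)$. By \eqref{eq:w} and the inequality $me^{-m/n}\le n/e$ for $m\ge0$,
\[
\max_j\alpha_jw_j\le\frac{ne^{k/n}}{eJ}+\eps\alpha_J,\qquad\text{while}\qquad\theta\sum_{j\le k}\alpha_j=\frac{n(e^{k/n}-1)}{eJ}.
\]
Firms $j\le k$ earn nothing from their loyals, and the others earn at most $\theta$ from theirs. So realized gross profits satisfy
\[
\sum_j\alpha_j(G_j-\theta)\le\frac n{eJ}+\eps\alpha_J=o(1),
\]
uniformly over outcomes. In equilibrium $\mathbb EG_j\ge O_j\ge\theta$ for all $j$, because a firm can always reject. Since $\alpha_j\ge1$, it follows that $\sum_j\mathbb EG_j\le J\theta+o(1)=1/e+o(1)$, while $\Pi^I\ge1$.\hfill\qed

\section*{References}
\begingroup
\small\singlespacing
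\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Aggarwal, G., A. Badanidiyuru, and A. Mehta (2019): ``Autobidding with Constraints,'' in \emph{Web and Internet Economics (WINE)}.

Bergemann, D., and A. Bonatti (2024): ``Data, Competition, and Digital Platforms,'' \emph{American Economic Review}, 114.

Bergemann, D., A. Bonatti, and N. Wu (2025a): ``How Do Digital Advertising Auctions Impact Product Prices?'' \emph{Review of Economic Studies}; arXiv:2304.08432.

Bergemann, D., A. Bonatti, and N. Wu (2025b): ``Bidding with Budgets: Algorithmic and Data-Driven Bids in Digital Advertising,'' Cowles Foundation Discussion Paper 2429.

Hagiu, A., and B. Jullien (2011): ``Why Do Intermediaries Divert Search?'' \emph{RAND Journal of Economics}, 42.

Harrington, J. (1991): ``The Determination of Price and Output Quotas in a Heterogeneous Cartel,'' \emph{International Economic Review}, 32.

Jehiel, P., B. Moldovanu, and E. Stacchetti (1996): ``How (Not) to Sell Nuclear Weapons,'' \emph{American Economic Review}, 86.

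Johnson, J., A. Rhodes, and M. Wildenbeest (2023): ``Platform Design When Sellers Use Pricing Algorithms,'' \emph{Econometrica}, 91.

Lee, J., and W. Li (2026): ``Buyer-Optimal Search and Oligopoly Pricing,'' arXiv:2612.31792.

Li, W. (2026): ``How to Mismatch Consumers,'' arXiv:2611.29502.

Macintyre, A. J., and W. H. J. Fuchs (1940): ``Inequalities for the Logarithmic Derivatives of a Polynomial,'' \emph{Journal of the London Mathematical Society}, 15.

Mikl\'os-Thal, J. (2011): ``Optimal Collusion under Cost Asymmetry,'' \emph{Economic Theory}, 46.

Myerson, R. (1982): ``Optimal Coordination Mechanisms in Generalized Principal--Agent Problems,'' \emph{Journal of Mathematical Economics}, 10.

Ortner, J., T. Sugaya, and A. Wolitzky (2024): ``Mediated Collusion,'' \emph{Journal of Political Economy}, 132.

Schmalensee, R. (1987): ``Competitive Advantage and Collusive Optima,'' \emph{International Journal of Industrial Organization}, 5.

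Segal, I. (1999): ``Contracting with Externalities,'' \emph{Quarterly Journal of Economics}, 114.

Sion, M. (1958): ``On General Minimax Theorems,'' \emph{Pacific Journal of Mathematics}, 8.

Stein, E. M., and N. J. Weiss (1969): ``On the Convergence of Poisson Integrals,'' \emph{Transactions of the American Mathematical Society}, 140.

Yang, L., T. Horel, and M. A. Dahleh (2026): ``Designing Information and Downstream Allocation: The Case of Amazon's Buy Box,'' arXiv:2612.03200.

\endgroup
\end{document}
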